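\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BRic}{\operatorname{BRic}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Area decreasing maps]{Mean curvature flow of area decreasing maps into non-positively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

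\begin{abstract}
We determine the long time behavior of the mean curvature flow of area decreasing maps from a compact manifold $M^m$ to a complete manifold $N^n$, for all $m,n\ge2$, when the sectional curvatures satisfy $\sigma_N\le\sigma\le(2m-3)\sigma_M$ for a constant $\sigma\le0$. The flow exists for all time. It converges smoothly to a minimal map unless its image escapes to infinity, and escape is impossible if the homotopy class contains a harmonic map. For $\sigma<0$ the convergence is exponential and the limit is essentially unique in its homotopy class. The constant $2m-3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_M)$ and $(N,g_N)$ be connected Riemannian manifolds without boundary, of dimensions $m,n\ge2$, with $M$ compact and $N$ complete. Denote by $\lambda_1\ge\lambda_2\ge\cdots$ the singular values of the differential of a smooth map $f:M\to N$. The map is {\it area decreasing} if $\lambda_1\lambda_2\le1$ and {\it strictly area decreasing} if $\lambda_1\lambda_2<1$. It is {\it minimal} if its graph $\Gamma(f)$ is a minimal submanifold of $M\times N$. A family of graphs moves by mean curvature precisely when
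\begin{equation}\label{flow}
\partial_tf=\tr_g\nabla df,\qquad g:=g_M+f^*g_N,
\end{equation}
where $\nabla df$ is formed with the connections of $g_M$ and $g_N$.

Savas-Halilaj and Smoczyk \cite{SS} studied this flow for $m=n=2$, when $N$ has bounded geometry and the sectional curvatures satisfy $\min\sigma_M\ge\sup\sigma_N$. They proved long time existence, and for $\min\sigma_M>0$ the limit is completely understood. For $\min\sigma_M<0$, outside the area preserving case, their theorem describes the limit only as a minimal surface in $M\times N$. We complete their description in the non-positive range, remove the bounded geometry assumption, and extend the result to all dimensions and codimensions.

For orthonormal $\alpha_1,\alpha_2\in TM$, the {\it bi-Ricci curvature} is
$$\BRic_M(\alpha_1,\alpha_2):=\Ric_M(\alpha_1,\alpha_1)+\Ric_M(\alpha_2,\alpha_2)-\sigma_M(\alpha_1\wedge\alpha_2).$$
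We consider the following conditions, in which $\sigma$ is a constant:
\begin{align}
&\sigma_N\le\sigma\le(2m-3)\,\sigma_M\quad\text{and}\quad\sigma\le0;\tag{C1}\label{C1}\\
&\sigma_N\le\sigma\le\BRic_M,\quad\sigma<0\quad\text{and}\quad n=2.\tag{C2}\label{C2}
\end{align}
For $m=2$, condition \eqref{C1} is the curvature hypothesis of \cite{SS} for non-positively curved targets. Our main result is a counterpart for minimal maps of the theorems of Eells and Sampson \cite{ES} and Hartman \cite{Ha} on harmonic maps.

\begin{mythm}\label{thmA}
Assume \eqref{C1} or \eqref{C2}, and let $f:M\to N$ be area decreasing. Then the solution $f_t$ of \eqref{flow} with $f_0=f$ exists for all $t\ge0$, and $|df_t|$ is bounded uniformly in time. Each $f_t$ is area decreasing, strictly so if $f$ is. Exactly one of the following alternatives occurs.
\begin{enumerate}[\rm(I)]
\item The maps $f_t$ converge smoothly, as $t\to\infty$, to an area decreasing minimal map $f_\infty:M\to N$. Moreover:
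\begin{enumerate}[\rm(a)]
\item If $\sigma=0$, then $f_\infty$ is totally geodesic.
\item If $\sigma<0$, the convergence is exponential in every $C^k$-norm. The map $f_\infty$ is the only area decreasing minimal map homotopic to $f$, unless its image is a point or a closed geodesic. In those cases it is unique up to moving the point or sliding along the geodesic. Its graph has least volume among the graphs of area decreasing maps homotopic to $f$.
\end{enumerate}
\item The homotopy class of $f$ contains neither a harmonic map nor an area decreasing minimal map, and $f_t(M)$ eventually leaves every compact subset of $N$.
\end{enumerate}
In particular, {\rm(I)} holds whenever $N$ is compact.
\end{mythm}

The area decreasing property can be lost instantly if $\BRic_M\ge\sup\sigma_N$ fails anywhere; see Proposition \ref{sharp}. Hence the comparison between the two curvatures in Theorem \ref{thmA} is optimal when $m=2$, when $n=2$ and $\sigma<0$, and when $M$ has constant curvature.

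\begin{remark}
Theorem \ref{thmA} relates to earlier work as follows.
\begin{enumerate}[(i)]
\item Area preserving maps between surfaces of equal constant curvature were treated by Wang \cite{W01} and Smoczyk \cite{Sm}. For hyperbolic surfaces the limit is the minimal Lagrangian map of Labourie and Schoen \cite{Sc}. The convergence of the whole flow in \cite{SS} is deduced from Simon's theorem \cite{Si}, which requires analytic metrics. We make no analyticity assumption.
\item For $n=2$, Assimos, Savas-Halilaj and Smoczyk \cite{ASS} proved long time existence for strictly area decreasing maps when $\BRic_M\ge\sup\sigma_N$ and $N$ has bounded geometry. Their uniform gradient bound and their convergence results require in addition $\Ric_M\ge0$. Under \eqref{C2} this requirement is removed.
\item The convergence theorems for area decreasing maps in arbitrary codimension \cite{TW,LL,SS14,TTW,LTW} rest on positivity assumptions for the curvature, and strictly area decreasing maps converge there to constants. Theorem \ref{thmA} allows negatively curved domains, where the limits need not be totally geodesic.
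\item Alternative (II) occurs, even for surfaces of bounded geometry; compare the example in \cite[Section 2]{ASS}. It suffices to wrap a flat torus around a circle of the cylinder $dr^2+(1+e^r)^2d\theta^2$, which has no closed geodesic.
\item We do not treat $\sigma>0$, nor \eqref{C2} with $\sigma=0$. For $m,n\ge3$ and variable curvature, a gap remains between \eqref{C1} and the necessary bi-Ricci condition.
\end{enumerate}
\end{remark}

The second theorem collects the estimates behind Theorem \ref{thmA}. Write $\nu=\nu^M+\nu^N$ for the two components of a vector tangent to $M\times N$. Let $P$ be the symmetric endomorphism of the normal bundle of a graph with $\langle P\nu,\nu\rangle=|\nu^N|^2-|\nu^M|^2$. A map is strictly area decreasing if and only if $\tr_\Pi P>0$ for every $2$-plane $\Pi$ in every normal space. In that case we set, for a normal field $\xi$,
$$\mathcal N(\xi):=\max_\Pi\frac{|\xi_\Pi|^2}{\tr_\Pi P},$$
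where $\xi_\Pi$ is the projection to $\Pi$ and the maximum runs over all normal $2$-planes at all points.

\begin{mythm}\label{thmB}
Suppose that $\sigma_N\le0$.
\begin{enumerate}[\rm(a)]
\item Every area decreasing solution of \eqref{flow} on $[0,T)$ satisfies $|df_t|\le C$, where $C$ depends only on $(M,g_M)$ and $\max|df_0|$. If $T<\infty$, the solution extends smoothly beyond $T$.
\item If \eqref{C1} holds and $f_0$ is strictly area decreasing, then $\mathcal N(\xi)$ is non-increasing for every solution $\xi$ of the linearized mean curvature flow. This applies in particular to the mean curvature vector.
\item If \eqref{C1} or \eqref{C2} holds with $\sigma<0$, then every area decreasing minimal map is stable. It is strictly stable unless its image is a point or a closed geodesic.
\end{enumerate}
\end{mythm}

\begin{remark}
Interior gradient estimates for area decreasing maps between euclidean spaces are due to Wang \cite{W04} for minimal maps and to Wan \cite{Wan} for the flow. Our proof of (a) adapts the integral method of \cite{W04}, which goes back to Bombieri, De Giorgi and Miranda. For $n=2$ and $\xi=H$, the quantity in (b) is the one used in \cite{SS,ASS}. The description of area decreasing maps by two-positivity is due to Tsui and Wang \cite{TW}.

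Lee and Wang \cite{LW} proved stability, for any $M$ and $\sigma_N\le0$, when $\lambda_1\le1$ or when $\lambda_1\lambda_2\le1/(r-1)$, where $r$ bounds the rank of $df$. They also proved uniqueness among length decreasing maps. These results were refined in \cite{LT,LOT}, and Tsai and Wang \cite{TsW} constructed calibrations in euclidean space under rank dependent bounds. In rank three or more, the volume integrand is not convex at every area decreasing linear map. We replace convexity by a maximum principle for $P-\xi\otimes\xi$.
\end{remark}

\section{Geometry of graphs}

\subsection{Notation}
Let $\Gamma$ be a graph in $M\times N$, with second fundamental form $A$, shape operators $A^\nu$, mean curvature vector $H$ and orthonormal tangent frame $\{e_i\}$. The ambient connection and curvature tensor are $\tilde\nabla$ and $\tilde R$, with $\tilde R(u,u',u,u')$ the sectional curvature of an orthonormal pair. Put
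$$\langle\cR u,u'\rangle:=\sum_k\tilde R(u,e_k,u',e_k),\qquad Q\nu:=\sum_{i,j}\langle A_{ij},\nu\rangle A_{ij}.$$
The operator $\cR$ preserves the splitting $TM\oplus TN$. The contracted Codazzi equation and the Jacobi operator are
\begin{equation}\label{codazzi}
\sum_k(\nabla_k^\perp A)_{ki}=\nabla_i^\perp H-(\cR e_i)^\perp,\qquad
\cL\xi:=\Delta^\perp\xi+Q\xi+(\cR\xi)^\perp.
\end{equation}
For a solution of \eqref{flow} we write $\Gamma_t=\Gamma(f_t)$. We denote by $d/dt$ and $\nabla_t$ the derivatives along the normal motion with velocity $H$, and set $\Box:=d/dt-\Delta$. The {\it linearized flow} is $\nabla_t^\perp\xi=\cL\xi$, and $H$ is a solution of it.

The system \eqref{flow} is strictly parabolic. It has a unique maximal solution, which on compact time intervals depends continuously on the initial map and on $g_N$. For $\mu>0$ let $N_\mu:=(N,\mu^2g_N)$. If $N$ satisfies \eqref{C1} or \eqref{C2}, then so does $N_\mu$ for $\mu\le1$.

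\subsection{Singular decomposition}
At a given point choose orthonormal bases $\{\alpha_i\}$ of $TM$ and $\{\beta_a\}$ of $TN$ with $df(\alpha_i)=\lambda_i\beta_i$, where $\lambda_i=0$ for $i>\min\{m,n\}$. With $s_i:=\lambda_i^2/(1+\lambda_i^2)$, the vectors
$$e_i=\sqrt{1-s_i}\,\alpha_i+\sqrt{s_i}\,\beta_i,\qquad
\eta_a=-\sqrt{s_a}\,\alpha_a+\sqrt{1-s_a}\,\beta_a$$
are orthonormal bases of the tangent and normal spaces. We write $A^a_{ij}=\langle A_{ij},\eta_a\rangle$.

Let $S$ be the parallel involution $Su=u^M-u^N$. For tangent $x$ and normal $\nu$ put $S^\top x:=(Sx)^\top$ and $Y\nu:=(S\nu)^\top$, so that $S\nu=Y\nu-P\nu$. Then $S^\top e_i=(1-2s_i)e_i$ and $P\eta_a=(1-2s_a)\eta_a$. From $S^2=1$ we get
\begin{equation}\label{SYP}
S^\top Y=YP,\qquad Y^*Y=1-P^2.
\end{equation}
The spectra of $S^\top$ and $P$ lie in $(-1,1]$. Both operators have the same two smallest eigenvalues $S_1\le S_2$, and
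$$S_1+S_2=\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}.$$

\subsection{Lifts}
Suppose $\sigma_N\le0$ and fix a homotopy class of maps. The group $\pi_1(M)$ acts on the universal cover $\tilde N$ through a group $G$ of deck transformations. Each map $f$ in the class lifts to an equivariant map $\hat f:\tilde M\to\tilde N$. Equivalently, its graph lifts to
$$\hat L:=(\tilde M\times\tilde N)/\pi_1(M).$$
Over a simply connected open set $U\subset M$, this manifold is isometric to $U\times\tilde N$. Call the class {\it elementary} if $G$ is trivial or preserves a geodesic line. In that case $\mathcal C$ denotes a point of $\tilde N$ or that line, respectively. Its image in $N$ is a point or a closed geodesic.

\begin{lemma}\label{distance}
Let $f_t$ solve \eqref{flow}, let $h$ be a smooth map in the same class, and let $\hat h$ be any equivariant lift. Then $\max\dist(\hat f_t,\hat h)$ grows at a rate of at most $m\max|\nabla dh|$. If the class is elementary, $\max\dist(\hat f_t,\mathcal C)$ is non-increasing.
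\end{lemma}

\begin{proof}
The distance is convex on $\tilde N\times\tilde N$. Thus $d=\dist(\hat f_t,\hat h)$ satisfies, where it is positive,
$$\partial_td-\tr_g\operatorname{Hess}_{g_M}d\le|\tr_g\nabla dh|\le m|\nabla dh|,$$
since $g\ge g_M$. For the convex function $\dist(\cdot,\mathcal C)$ the same inequality holds with right hand side zero. Now apply the maximum principle.
\end{proof}

\section{A priori estimates in the normal bundle}

\subsection{Evolution equations}
Let $\xi$ be a normal field along a solution of \eqref{flow}, and put
$$B:=P-\xi\otimes\xi.$$
Let $b_1\le b_2$ be the two smallest eigenvalues of $B$, and let $p:=b_1+b_2$. At a fixed point of space-time choose corresponding orthonormal eigenvectors $\nu_1,\nu_2$. Extend them by normal parallel transport, first along radial geodesics and then in time. The smooth function
$$\tilde p:=\langle B\nu_1,\nu_1\rangle+\langle B\nu_2,\nu_2\rangle$$
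satisfies $\tilde p\ge p$, with equality at the chosen point. Write $\xi_j=\langle\xi,\nu_j\rangle$. For $\zeta=(x_1,x_2,z_1,z_2)\in T\Gamma\oplus T\Gamma\oplus\R^2$ define
\begin{align*}
q(\zeta)&:=\langle(S^\top-b_2)x_1,x_1\rangle+\langle(S^\top-b_1)x_2,x_2\rangle+z_1^2+z_2^2,\\
\ell(\zeta)&:=\langle Y\nu_1,x_1\rangle+\langle Y\nu_2,x_2\rangle+\xi_1z_1+\xi_2z_2,
\end{align*}
and set
$$\cK:=\sum_{j=1}^2\big\{(1+b_j)\langle\cR\nu_j^M,\nu_j^M\rangle-(1-b_j)\langle\cR\nu_j^N,\nu_j^N\rangle\big\}.$$

\begin{lemma}\label{evolution}
Let $\zeta_k:=(A^{\nu_1}e_k,A^{\nu_2}e_k,-e_k\xi_1,-e_k\xi_2)$. At the chosen point, $e_k\tilde p=2\ell(\zeta_k)$ and
$$\Box\tilde p=2\sum_kq(\zeta_k)+2p\sum_j|A^{\nu_j}|^2+2\cK-2\sum_j\xi_j\langle\nabla_t^\perp\xi-\cL\xi,\nu_j\rangle.$$
\end{lemma}

\begin{proof}
Let $\nu=\nu_j$ and $b=b_j$. At the point we have $\tilde\nabla_k\nu=-A^\nu e_k$, which gives the first formula, and $\tilde\nabla_t\nu=-\sum_i\langle\nabla_i^\perp H,\nu\rangle e_i$. By \eqref{codazzi},
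$$\tilde\nabla_t\nu-\sum_k\tilde\nabla^2_{kk}\nu=Q\nu-(\cR\nu)^\top.$$
Since $\langle P\nu,\nu\rangle=-\langle S\nu,\nu\rangle$ and $S$ is parallel,
$$\Box\langle P\nu,\nu\rangle=2\langle Q\nu,P\nu\rangle+2\langle\cR\nu,Y\nu\rangle+2\sum_k\langle S^\top A^\nu e_k,A^\nu e_k\rangle.$$
On the other hand,
$$\Box\xi_j^2=2\xi_j\langle\xi,Q\nu+\cR\nu\rangle-2|\nabla\xi_j|^2+2\xi_j\langle\nabla_t^\perp\xi-\cL\xi,\nu\rangle.$$
Subtract and use $P\nu-\xi_j\xi=b\nu$. The terms with $Q$ give $2b|A^\nu|^2$. The terms with $\cR$ give
$$2\langle\cR\nu,Y\nu-\xi_j\xi\rangle=2\langle\cR\nu,S\nu+b\nu\rangle,$$
whose sum over $j$ is $2\cK$. Substituting $b_1=p-b_2$ and $b_2=p-b_1$ in the coefficients of $|A^{\nu_j}|^2$ finishes the proof.
\end{proof}

\subsection{Estimating the reaction terms}
The next lemma is the algebraic core of the paper. The form $q$ can be indefinite, and $B$ need not commute with $P$.

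\begin{lemma}\label{algebra}
If $p\ge0$, then $q\ge0$ on $\ker\ell$, and $pq+\ell^2\ge0$ everywhere.
\end{lemma}

\begin{proof}
Since $B\le P$, we have $b_j\le S_j\le1$, and so $|b_j|\le1$. If $b_2\le S_1$, then $q\ge0$. Assume therefore that $b_1\le S_1<b_2$. Then $\ell\ne0$, for otherwise $\xi_j=0$ and $Y\nu_j=0$, which by \eqref{SYP} forces $b_1=b_2=1$.

Choose $\gamma_2\in(S_1,b_2)$. Choose $\gamma_1\in(-1,b_1)$ if $b_1>-1$, and put $\gamma_1=-1$ otherwise. Let $q'$ be obtained from $q$ by replacing $b_j$ with $\gamma_j$. This form is non-degenerate of index one. The vector $\zeta_0\ne0$ representing $\ell$ with respect to $q'$ satisfies
$$q'(\zeta_0)=\langle(S^\top-\gamma_2)^{-1}Y\nu_1,Y\nu_1\rangle+\langle(S^\top-\gamma_1)^{-1}Y\nu_2,Y\nu_2\rangle+\xi_1^2+\xi_2^2.$$
Let $(\nu,b,\gamma)$ stand for $(\nu_1,b_1,\gamma_2)$ or $(\nu_2,b_2,\gamma_1)$. We claim that
\begin{align*}
\langle(S^\top-\gamma)^{-1}Y\nu,Y\nu\rangle+\langle\xi,\nu\rangle^2
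&=(1-\gamma^2)\langle(P-\gamma)^{-1}\nu,\nu\rangle-\gamma-b\\
&\le\frac{1-\gamma^2}{b-\gamma}-\gamma-b=\frac{1-b^2}{b-\gamma}.
\end{align*}
The first equality follows from \eqref{SYP} and $1-P^2=1-\gamma^2-(P-\gamma)(P+\gamma)$. The inequality is trivial if $\gamma=-1$. Otherwise consider $B_r=B+r\,\xi\otimes\xi$ for $r\in[0,1]$. Its smallest eigenvalue lies in $[b_1,S_1]$ and the others are at least $b_2$. So $B_r-\gamma$ is invertible for all $r$, and its inverse is non-increasing in $r$. Hence $(P-\gamma)^{-1}\le(B-\gamma)^{-1}$, which proves the claim. It follows that
$$q'(\zeta_0)\le-\frac{1-b_1^2}{\gamma_2-b_1}+\frac{1-b_2^2}{b_2-\gamma_1}\le\frac{b_1^2-b_2^2}{b_2-b_1}=-p.$$
Thus $\zeta_0$ is timelike or null for the Lorentzian form $q'$, and $q'\ge0$ on $\zeta_0^\perp=\ker\ell$. If $p>0$, decomposing along $\R\zeta_0\oplus\zeta_0^\perp$ gives $q'\ge\ell^2/q'(\zeta_0)\ge-\ell^2/p$. Now let $\gamma_j\to b_j$.
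\end{proof}

\begin{lemma}\label{curvature}
Let $p\ge0$. Assume \eqref{C1}, or assume \eqref{C2} and $\xi=0$. Then $\cK\ge-C_1p$, where $C_1\ge0$ depends only on $(M,g_M)$ and $\sigma$. If \eqref{C1} holds with $\sigma<0$, then $\cK>0$ at points where $p=0$ and $\rank df\ge3$.
\end{lemma}

\begin{proof}
Assume \eqref{C1}. The operator $X=(1-P)/2$ has eigenvalues $s_a\in[0,1)$. Put $E=\tr X$ and
$$x=\langle X\nu_1,\nu_1\rangle,\quad y=\langle X\nu_2,\nu_2\rangle,\quad c=\langle X\nu_1,\nu_2\rangle,\quad E'=E-x-y\ge0.$$
The singular decomposition gives
\begin{align*}
m_j&:=\sum_k|\nu_j^M\wedge e_k^M|^2=(m-1-E)\langle X\nu_j,\nu_j\rangle+|X\nu_j|^2,\\
n_j&:=\sum_k|\nu_j^N\wedge e_k^N|^2=E-(1+E)\langle X\nu_j,\nu_j\rangle+|X\nu_j|^2.
\end{align*}
Since $X\ge0$, we have $x^2+c^2\le|X\nu_1|^2\le x^2+c^2+xE'$. Therefore
$$m_1\le(m-1-y)x+c^2,\qquad n_1\ge(y+E')(1-x)+c^2,$$
and the same holds for $m_2,n_2$ with $x,y$ interchanged. Let $t_j=(1+b_j)/2\in[0,1]$. From $B\le P$ we get $x\le1-t_1$ and $y\le1-t_2$. By \eqref{C1},
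$$\cK\ge\frac{2|\sigma|}{2m-3}\,F,\qquad F:=\sum_j\big\{(2m-3)(1-t_j)n_j-t_jm_j\big\}.$$
If $p=0$, then $t_1+t_2=1$, so $x\le t_2$ and $y\le t_1$. The bounds above give
\begin{align*}
F\ge{}&(m-2)\big\{x(t_1-y)+y(t_2-x)+2c^2\big\}\\
&+(2m-3)\big\{t_2(1-x)+t_1(1-y)\big\}E'\ge0.
\end{align*}
Equality forces $E'=0$, hence $\rank df=\rank X\le2$. If $p>0$, divide both $t_j$ by $t_1+t_2=1+p/2$. The last estimate applies to the new values, and $F$ changes by at most $C(m)p$.

Finally, if $\xi=0$ and $\rank df\le2$, we may take $\nu_j=\eta_j$ and obtain
\begin{equation}\label{ranktwo}
\cK=2\sum_{j=1}^2s_j(1-s_j)\big\{\Ric_M(\alpha_j,\alpha_j)-s_{3-j}(\sigma_M+\sigma_N)\big\},
\end{equation}
where $\sigma_M,\sigma_N$ are evaluated on $\alpha_1\wedge\alpha_2$ and $\beta_1\wedge\beta_2$. Under \eqref{C2}, replacing $\sigma_N$ by $\sigma$ does not increase this expression. Since $s_1+s_2=1-p/2$, the result differs from $2s_1s_2(\BRic_M(\alpha_1,\alpha_2)-\sigma)\ge0$ by at most $C_1p$.
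\end{proof}

\begin{proposition}\label{preserved}
Assume \eqref{C1} and let $\xi$ solve the linearized flow, or assume \eqref{C2} and let $\xi=0$. Then the condition $p>0$ is preserved. Under either assumption, \eqref{flow} preserves both the area decreasing and the strictly area decreasing property.
\end{proposition}

\begin{proof}
Let $0<\delta<\min p(\cdot,0)$. Suppose that $p$ reaches $\delta e^{-(2C_1+1)t}$ for a first time at some point. There $\nabla\tilde p=0$ and $\Box\tilde p\le-(2C_1+1)p$. But Lemmas \ref{evolution}--\ref{curvature} give $\Box\tilde p\ge-2C_1p$, a contradiction. Taking $\xi=0$ settles the strictly area decreasing case.

An area decreasing map into $N$ is strictly area decreasing as a map into $N_\mu$ for $\mu<1$. Apply the strict case to the flows in $N_\mu$ and let $\mu\to1$.
\end{proof}

\subsection{Optimality of the curvature assumption}

\begin{proposition}\label{sharp}
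Suppose that $\BRic_M(\alpha_1,\alpha_2)<\sigma_N(\beta_1\wedge\beta_2)$ for some orthonormal pairs in $T_{x_0}M$ and $T_{y_0}N$. Then there is an area decreasing map $f_0:M\to N$ such that $f_t$ fails to be area decreasing for all small $t>0$.
\end{proposition}

\begin{proof}
Take normal coordinates $x^i$ at $x_0$ with $\partial_j=\alpha_j$ at $x_0$ for $j=1,2$. Let $J(y)=1+O(|y|^2)$ be the area density of $y\mapsto\exp_{y_0}(y^1\beta_1+y^2\beta_2)$. The non-characteristic Cauchy problem
$$J(\varphi,x^2)\,|d\varphi\wedge dx^2|=1,\qquad\varphi|_{x^1=0}=0,\qquad\partial_1\varphi>0$$
has a smooth solution near $x_0$. Differentiating at $x_0$ shows that $\varphi=x^1+O(|x|^3)$. So $h=\exp_{y_0}(\varphi\beta_1+x^2\beta_2)$ has rank two and $\lambda_1\lambda_2\equiv1$, with $\lambda_1=\lambda_2=1$ and $A=0$ at $x_0$.

In geodesic polar coordinates let $\psi(r,\theta)=(\chi(r),\theta)$, where $0\le\chi\le r$, $|\chi'|\le1$, $\chi(r)=r$ near $0$, and $\chi=0$ for $r\ge\delta$. Extend $\psi$ by the constant $x_0$. For small $\delta$ it is $1$-Lipschitz, so $f_0=h\circ\psi$ is area decreasing.

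Apply Lemma \ref{evolution} at $(x_0,0)$ with $\xi=0$. At time zero $p\equiv0$ near $x_0$, and $\nabla^\perp P=0$ at $x_0$. Hence the span of $\nu_1,\nu_2$ deviates by $O(|x|^2)$ from the spectral subspace of the two lowest eigenvalues, and $\tilde p=O(|x|^4)$. By \eqref{ranktwo},
$$\frac{d\tilde p}{dt}=2\cK=\BRic_M(\alpha_1,\alpha_2)-\sigma_N(\beta_1\wedge\beta_2)<0.$$
Since $p\le\tilde p$, the claim follows.
\end{proof}

\section{A priori estimates for the gradient}

In this section we assume only that $\sigma_N\le0$ and that $f_t$ is an area decreasing solution. Set
$$v:=\prod_i\sqrt{1+\lambda_i^2},\qquad w:=\log v\ge0.$$

\begin{lemma}\label{logv}
There is a constant $C_0\ge0$, depending only on $(M,g_M)$ and equal to zero if $\sigma_M\ge0$, such that
$$\Box w\le C_0-\frac14|A|^2-\frac1m|\nabla w|^2.$$
\end{lemma}

\begin{proof}
The function $1/v$ is the Jacobian of the projection to $M$. Its gradient and evolution equation \cite{W02,TW,LL} give $e_kw=\sum_i\lambda_iA^i_{ik}$ and
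\begin{align*}
-\Box w={}&|A|^2+\sum_{i,k}\lambda_i^2(A^i_{ik})^2+2\sum_k\sum_{i<j}\lambda_i\lambda_jA^j_{ik}A^i_{jk}\\
&+\sum_{i\ne k}s_i\big\{(1-s_k)\sigma_M(\alpha_i\wedge\alpha_k)-s_k\sigma_N(\beta_i\wedge\beta_k)\big\}.
\end{align*}
The last sum is at least $-C_0$, and the second term is at least $|\nabla w|^2/m$. We bound the mixed terms as for minimal graphs in \cite{DJX}. Those with $k\in\{i,j\}$ are controlled by
$$2|A^j_{ii}A^i_{ij}|\le2^{-1/2}\big\{(A^j_{ii})^2+2(A^i_{ij})^2\big\}.$$
For distinct $i,j,k$, the components $A^i_{jk},A^j_{ik},A^k_{ij}$ occur in three mixed terms, one of which is non-negative. After naming these components $a,b,c$ suitably, the three terms sum to at least
$$-2|a|(|b|+|c|)\ge-2^{-1/2}\cdot2(a^2+b^2+c^2).$$
These estimates involve disjoint parts of $|A|^2$. So the mixed terms are at least $-|A|^2/\sqrt2\ge-\frac34|A|^2$.
\end{proof}

We now regard $\Gamma_t$ as a submanifold of $\hat L$. Fix $R>0$, with $2R$ less than the injectivity radius of $M$, such that the squared distance from any point of $M$ is convex on its $R$-ball. The next lemma is a form of the mean value inequality coming from Huisken's monotonicity formula \cite{Hu,Ec}. We include the proof to show that it needs no lower bound for $\sigma_N$.

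\begin{lemma}\label{meanvalue}
Let $u\ge0$ satisfy $\Box u\le0$ on $[t_0-1,t_0]$. Let $z\in\Gamma_{t_0}$ and $I(t)=\int_{\Gamma_t\cap B_R(z)}u$. Then
$$u(z,t_0)\le C\Big\{I(t_0-1)+\int_{t_0-1}^{t_0}I(t)\,dt\Big\},$$
where $C$ depends only on $(M,g_M)$.
\end{lemma}

\begin{proof}
Let $r=\dist(z,\cdot)$, $\tau=t_0-t$ and $\rho=(4\pi\tau)^{-m/2}e^{-r^2/4\tau}$. On $B_R(z)$, Hessian comparison gives $\tilde\nabla^2r^2\ge0$ and $\tilde\nabla^2r^2\ge2-Cr^2$. Let $\Phi=\chi(r^2)^2\rho$, where $\chi$ is a non-increasing cut-off equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. Integrating by parts and completing the square in $H$, we get
$$\frac d{dt}\int_{\Gamma_t}u\Phi\le\int_{\Gamma_t}u\Big\{\partial_t\Phi+\tr_{\Gamma_t}\tilde\nabla^2\Phi+\frac{|(\tilde\nabla\Phi)^\perp|^2}{\Phi}\Big\}.$$
For $r\ge R/2$ the bracket is bounded above, because $\Phi$ is non-increasing in the convex function $r^2$. For $r\le R/2$ it equals
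$$\frac{\rho}{4\tau}\big(2m-\tr_{\Gamma_t}\tilde\nabla^2r^2\big)\le\frac{Cr^2\rho}{\tau}\le C\tau^{-1/2}\rho+C,$$
as one sees by separating $r^2\le\sqrt\tau$ from $r^2>\sqrt\tau$. Since $\tau^{-1/2}$ is integrable and $\int u\Phi\to u(z,t_0)$ as $\tau\to0$, Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}\label{gradient}
We have $|df_t|\le C$, where $C$ depends only on $(M,g_M)$ and $\max|df_0|$.
\end{theorem}

\begin{proof}
For $t\le1$ this follows from Lemma \ref{logv} and the maximum principle. Let $t\ge1$, and recall that $\Vol(\Gamma_t)\le\Vol(\Gamma_0)$.

{\bf Step 1.} {\it Oscillation.} Lemma \ref{meanvalue} with $u=1$ bounds the number of disjoint $R$-balls centered on $\Gamma_t$. Points of $\Gamma_t$ over a ball $B_R(x)\subset M$ have disjoint $R$-balls if their $\tilde N$-components are at least $2R$ apart. As $\hat f_t(B_R(x))$ is connected, its diameter is uniformly bounded.

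{\bf Step 2.} {\it An integral bound.} Fix a partition of unity $\chi_j$ subordinate to finitely many balls $B_R(x_j)$. At a fixed time define the vector field
$$Z:=\sum_j\chi_j\tilde\nabla\psi_j,\qquad\psi_j(x,y):=\tfrac12\dist^2\big(y,\hat f_t(x_j)\big)\ \text{ on }B_R(x_j)\times\tilde N.$$
By Step 1, $|\tilde\nabla\psi_j|\le C$ along $\Gamma_t$. Moreover $\tilde\nabla^2\psi_j\ge g_N$. Hence
$$\operatorname{div}_{\Gamma_t}Z\ge\sum_i|e_i^N|^2-C\sum_i|e_i^M||e_i^N|\ge s_1-C\sum_i\frac{\lambda_i}{1+\lambda_i^2}.$$
If $\lambda_1\ge1$, then $\lambda_i\le1/\lambda_1$ for $i\ge2$, and $v\le2^{m/2}\lambda_1$. If $\lambda_1\le1$, then $v\le2^{m/2}$. In both cases $\operatorname{div}_{\Gamma_t}Z\ge1-C/v$.

Multiply by $w$ and integrate by parts. Since $w\le v$, the quantity $W(t):=\int_{\Gamma_t}w$ satisfies
$$W\le C+C\int_{\Gamma_t}\big(|\nabla w|+w|H|\big)\le C+\frac W2+C\int_{\Gamma_t}\big(|\nabla w|^2+w|H|^2\big).$$
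Together with Lemma \ref{logv} this gives, for some $c>0$,
$$W'\le C-\int_{\Gamma_t}\Big(\frac1m|\nabla w|^2+w|H|^2\Big)\le C-cW.$$
So $W$ is bounded uniformly in time.

{\bf Step 3.} {\it The pointwise bound.} Apply Lemma \ref{meanvalue} to $u=w+C_0(t_0-t)$. Step 2 then bounds $w$, and hence $|df|$, at every time $t_0\ge1$.
\end{proof}

\section{Blow-up analysis}

The argument below follows Wang's use of the monotonicity formula in \cite{W02}.

\begin{theorem}\label{higher}
Let $\sigma_N\le0$, let $K\subset N$ be compact, and let $\Lambda,\delta>0$. There are constants $C_k$ such that every area decreasing solution with values in $K$ and $|df_t|\le\Lambda$ satisfies $|\nabla^kdf_t|\le C_k$ for $t\ge\delta$. The constants are uniform for the targets $N_\mu$, with $\mu$ in a compact subset of $(0,\infty)$.
\end{theorem}

\begin{proof}
Bounds for $df$ and $\nabla df$ make the coefficients of \eqref{flow} H\"older continuous, and Schauder theory then bounds all higher derivatives. After translating time, it is therefore enough to bound $t|\nabla df_t|^2$ for $t\le1$.

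Suppose that this fails along a sequence of solutions. Choose $(x_j,t_j)$ maximizing this quantity over $M\times[0,t_j]$, with values tending to infinity. Rescale time and both metrics by the value of $|\nabla df|^2$ at $(x_j,t_j)$. A subsequence converges smoothly on compact sets to an area decreasing solution $f:\R^m\times(-\infty,0]\to\R^n$ with
$$f(0,0)=0,\qquad|Df|\le\Lambda,\qquad|D^2f|^2\le2,\qquad|D^2f|(0,0)=1.$$
Let $\rho$ be the backward heat kernel centered at the origin of space-time. By Huisken's formula, $\Theta(\tau)=\int_{\Gamma_{-\tau}}\rho$ is non-decreasing, with $\Theta(0^+)=1$. Both $\Theta$ and $w$ are bounded in terms of $\Lambda$. The same formula with weight $w$, together with Lemma \ref{logv}, gives
$$\int_0^\infty\int_{\Gamma_{-\tau}}|A|^2\rho\,d\tau<\infty.$$
Choose $\tau_j\to\infty$ with $\tau_j\int_{\Gamma_{-\tau_j}}|A|^2\rho\to0$, and set $u_j(x)=\tau_j^{-1/2}f(\sqrt{\tau_j}\,x,-\tau_j)$. These maps are $\Lambda$-Lipschitz, and $u_j(0)$ is bounded because $\Theta(\tau_j)\ge1$. Hence $D^2u_j\to0$ in $L^2_{\rm loc}$, and a subsequence converges in $W^{1,2}_{\rm loc}$ to an affine map. The Gaussian area of an affine plane is at most one, so $\Theta\equiv1$.

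The equality case of the monotonicity formula now gives $\Gamma_{-\tau}=\sqrt\tau\,\Gamma_{-1}$. Since $|A|$ stays bounded as $\tau\to0$, the graphs are planes. This contradicts $|D^2f|(0,0)=1$.
\end{proof}

\section{Proof of Theorem B}

The bound in (a) is Theorem \ref{gradient}. If $T<\infty$, Lemma \ref{distance} with $h=f_0$ keeps the images in a compact set. By Theorem \ref{higher}, $f_t$ converges smoothly as $t\to T$, and the solution can be continued.

For (b), observe that $\mathcal N(\xi)<1$ is equivalent to $p>0$ everywhere. Apply Proposition \ref{preserved} to constant multiples of $\xi$, starting from an arbitrary time.

For (c) we need a strong maximum principle.

\begin{lemma}\label{strong}
Assume \eqref{C1}. On a connected minimal graph let $\cL\xi=\theta\xi$ for a constant $\theta\ge0$, and suppose that $p\ge0$. Then either $p>0$ everywhere, or $p\equiv0$ and $\cK\equiv0$.
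\end{lemma}

\begin{proof}
Lemma \ref{evolution}, applied to the stationary flow, gives $-\Delta\tilde p\ge2\sum_kq(\zeta_k)+2\cK$ at the chosen point.

At a zero $x_0$ of $p$, the function $\tilde p$ has a minimum. There $\ell(\zeta_k)=0$, so Lemmas \ref{algebra} and \ref{curvature} force $\cK=0$ and $\nabla^2\tilde p=0$. Thus
\begin{equation}\label{cubic}
0\le p\le\tilde p=O\big(\dist^3(\cdot,x_0)\big).
\end{equation}
Where $p>0$, the same lemmas give $\Delta\tilde p\le|\nabla\tilde p|^2/(2p)+2C_1p$. In other words, $\Delta\sqrt p\le C_1\sqrt p$ on $\{p>0\}$ in the sense of smooth upper barriers.

If this set is neither empty nor everything, it contains a small ball with a zero $x_0$ on its boundary. Hopf's boundary lemma, whose comparison proof applies to barrier supersolutions, shows that $\sqrt p$ grows at least linearly along the inner normal at $x_0$. This contradicts \eqref{cubic}.
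\end{proof}

For a minimal map $h$, let $I_h(V)$ be the second variation of the volume of the graph in the direction of a section $V$ of $h^*TN$. It equals $-\int\langle\cL\xi,\xi\rangle$ for $\xi=(0,V)^\perp$, and $V\mapsto\xi$ is a bundle isomorphism. Denote the null space of $I_h$ by $\mathcal Z_h$. Part (c) is contained in the following statement.

\begin{theorem}\label{stable}
Assume \eqref{C1} or \eqref{C2} with $\sigma<0$, and let $h$ be an area decreasing minimal map. Then $I_h\ge0$. If $\mathcal Z_h\ne0$, then either $h$ is a constant $y$ and $\mathcal Z_h=T_yN$, or $h$ maps onto a closed geodesic and $\mathcal Z_h$ is spanned by its unit tangent field.
\end{theorem}

\begin{proof}
{\bf Case A.} Suppose that $\rank dh\ge3$ somewhere. Then \eqref{C1} holds, and Lemma \ref{curvature} excludes the second alternative of Lemma \ref{strong}. Taking $\xi=0$, we see that $h$ is strictly area decreasing. If $\cL\xi=\theta\xi$ with $\theta\ge0$ and $\xi\ne0$, normalize so that $\mathcal N(\xi)=1$. Then $\min p=0$, contradicting Lemma \ref{strong}. So $I_h$ is positive definite.

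{\bf Case B.} Suppose that $\rank dh\le2$ everywhere. Here we use the second variation formula of Lee and Wang \cite[Section 4]{LW}. With $V_i^a=\sqrt{1-s_a}\,\langle\nabla_{e_i}V,\beta_a\rangle$, it reads
\begin{align*}
I_h(V)&=\int_\Gamma\Big\{\sum_{i,a}(V_i^a)^2+2\lambda_1\lambda_2(V_1^1V_2^2-V_1^2V_2^1)-\langle\cR V,V\rangle\Big\}\\
&\ge\int_\Gamma\Big\{(1-\lambda_1\lambda_2)\sum_{i,a}(V_i^a)^2+|\sigma|\sum_i|V\wedge e_i^N|^2\Big\}\ge0.
\end{align*}
If $I_h(V)=0$, then $V\wedge dh=0$. So $V$ vanishes on the open set where the rank is two. On its complement $\lambda_1\lambda_2=0$, and thus $\nabla V=0$. Hence $V$ is parallel.

If $V\ne0$, the lift $\hat h$ therefore maps into a geodesic line tangent to $V$. If $G$ is trivial, then $\hat h$ is harmonic on the compact graph and so constant. Otherwise $G$ translates the line, which covers a closed geodesic. Conversely, the fields listed in the statement belong to $\mathcal Z_h$.
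\end{proof}

\begin{remark}
Lemma \ref{strong} is local. Apply it to a first Dirichlet eigenfield with $\mathcal N(\xi)=1$, for which $p>0$ on the boundary. It follows that every strictly area decreasing minimal graph over a smooth compact domain of $\R^m$, with values in $\R^n$, is strictly stable, whatever its rank.
\end{remark}

\section{Proof of Theorem A}

Long time existence, the gradient bound and the preservation statements follow from Proposition \ref{preserved} and Theorem \ref{thmB}(a). For convergence we use Simon's scheme \cite{Si}, with Theorem \ref{stable} in place of analyticity.

\begin{lemma}\label{attract}
Let $h$ be as in Theorem \ref{stable}. There is a $C^1$-neighborhood $\mathcal V$ of $h$ such that every area decreasing solution on $[0,\infty)$ that stays in $\mathcal V$ for one unit of time converges exponentially, in every $C^k$, to a minimal map.

If $\mathcal Z_h=0$, the same $\mathcal V$ works for all $N_\mu$ with $\mu$ close to $1$. The limit is then the only minimal map $h_\mu:M\to N_\mu$ in $\mathcal V$, and it depends continuously on $\mu$.
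\end{lemma}

\begin{proof}
By Theorem \ref{stable}, the maps $\exp_hV$, for small $V\in\mathcal Z_h$, form a manifold $\mathcal M$ of minimal maps. Their graphs have equal volume, and $T_k\mathcal M=\mathcal Z_k$ for $k\in\mathcal M$. If $f$ is $C^1$-close to $h$, minimizing $\int_M\dist^2(f,k)$ over $k\in\mathcal M$ gives
$$f=\exp_kU,\qquad U\perp\mathcal Z_k\ \text{ in }L^2,$$
with $U$ small in $C^1$. By ellipticity, $I_k(U)\ge2c\|U\|_{W^{1,2}}^2$, with $c>0$ uniform for $k$ near $h$.

Let $a(r)=\Vol\Gamma(\exp_k(rU))$. Then $a'(0)=0$. The volume integrand is a smooth function of $(U,\nabla U)$. So, for $f$ in a small $C^1$-neighborhood $\mathcal U$ of $h$,
$$c\|U\|^2_{W^{1,2}}\le a''(r)\le C\|U\|^2_{W^{1,2}},\qquad0\le r\le1.$$
Since $a'(1)\le C\|H\|_{L^2}\|U\|_{L^2}$, where $H$ is the mean curvature of $\Gamma(f)$, we obtain
\begin{equation}\label{loj}
\|U\|_{W^{1,2}}\le C\|H\|_{L^2},\qquad0\le\mathcal E\le C\|H\|_{L^2}^2,
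\end{equation}
where $\mathcal E:=\Vol\Gamma(f)-\Vol\Gamma(h)$.

Suppose that $f_t\in\mathcal V\subset\mathcal U$ for $t\in[t_1-1,t_1]$. Let $[t_1,t_2)$ be the maximal interval on which $f_t\in\mathcal U$. There all derivatives of $f_t$ are bounded by Theorem \ref{higher}. From $\mathcal E'=-\|H\|^2_{L^2}$ and \eqref{loj}, the function $\mathcal E$ decays exponentially and
$$\int_t^{t_2}\|\partial_tf\|_{L^2}\le C\int_t^{t_2}\|H\|_{L^2}\le C\sqrt{\mathcal E(t)}.$$
If $\mathcal V$ is small, interpolation keeps $f_t$ away from the boundary of $\mathcal U$. So $t_2=\infty$, and interpolation gives exponential convergence in every $C^k$.

If $\mathcal Z_h=0$, the implicit function theorem yields strictly stable minimal maps $h_\mu$ near $h$. The estimates above hold uniformly with $\mathcal M=\{h_\mu\}$, and \eqref{loj} gives the local uniqueness.
\end{proof}

{\bf Step 1.} {\it Convergence in the absence of escape.} Suppose that $f_{t_j}(M)$ meets a fixed compact set for some sequence $t_j\to\infty$. By the gradient bound, we may assume that all $f_{t_j}$ are uniformly close to one smooth map. Lemma \ref{distance} then confines $f_t(M)$ to a fixed compact set for $t\in[t_j,t_j+2]$. By Theorem \ref{higher}, the flows $f_{t_j+t}$, $t\in[1,2]$, subconverge smoothly. Since $\int_0^\infty\int_{\Gamma_t}|H|^2\,dt<\infty$, the limit is a time independent area decreasing minimal map $h$.

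If $\sigma<0$, Lemma \ref{attract} gives exponential convergence of the whole flow. If $\sigma=0$, then $\sigma_M\ge0$, and Lemma \ref{logv} gives $\Delta w\ge|A|^2/4$ on $\Gamma(h)$. So $A=0$, that is, $\nabla dh=0$. By Lemma \ref{distance}, the maximal distance of $\hat f_t$ from any equivariant lift of $h$ is non-increasing. Hence $f_t\to h$ uniformly, and smoothly by Theorem \ref{higher}.

{\bf Step 2.} {\it The obstruction to escape.} Suppose that the class contains a map $h$ that is harmonic, or minimal and area decreasing. If $\sigma=0$, then $h$ is totally geodesic, by the Bochner formula \cite{ES} or as in Step 1. Lemma \ref{distance} then keeps the flow in a compact set.

Let $\sigma<0$. We use only that $h$ is harmonic for some metric on $M$; a minimal map is harmonic for the metric of its graph. Suppose that the flow escapes, so that $D_t=\max\dist(\hat f_t,\hat h)\to\infty$. Fix $\varepsilon>0$ smaller than the injectivity radius along $h(M)$. Let $h_t$ be the map at parameter $\varepsilon/D_t$ on the geodesic homotopy from $\hat h$ to $\hat f_t$, parametrized on $[0,1]$.

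The norm of the differential and the energy are convex along this homotopy. By the gradient bound, the maps $h_t$ are therefore uniformly Lipschitz, and their energies tend to that of $h$, which is the minimum in the class. A subsequence converges uniformly to an energy minimizer at distance $\varepsilon$ from $h$. This is a second harmonic map in the class.

By Hartman's theorem \cite{Ha}, a harmonic map into a negatively curved manifold is unique in its class unless its image is a point or a closed geodesic. So the class is elementary. But then Lemma \ref{distance} keeps the flow within bounded distance of the compact image of $\mathcal C$, a contradiction. This proves the dichotomy between (I) and (II).

{\bf Step 3.} {\it Uniqueness in elementary classes.} From now on $\sigma<0$ and (I) holds. Let $h$ be a minimal map in an elementary class. If $G$ is trivial, $h$ is constant. Otherwise $\dist^2(\hat h,\mathcal C)$ is subharmonic on the graph, hence constant. The Hessian of $\dist^2(\cdot,\mathcal C)$ is positive definite off $\mathcal C$, and $\hat h$ is not constant. So $\hat h$ maps into $\mathcal C\cong\R$, and it solves the scalar minimal surface equation. The difference of two such solutions descends to $M$ and satisfies a linear elliptic equation without zeroth order term. It is therefore constant.

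{\bf Step 4.} {\it Uniqueness in the other classes.} Let $\mathcal D$ be the set of pairs $(\mu,u)$, with $\mu\in(0,1]$ and $u:M\to N_\mu$ an area decreasing map in the class. Give it the smooth topology. The map $f_\infty$ is harmonic into every $N_\mu$, for a fixed metric on $M$. By Steps 1 and 2, the flow of $u$ in $N_\mu$ converges to a minimal map $\Psi(\mu,u)$. This map is strictly stable by Theorem \ref{stable}. Lemma \ref{attract}, combined with continuous dependence on compact time intervals, shows that $\Psi$ is continuous on $\mathcal D$ and that $\Psi(\mu,\cdot)$ is locally constant.

Let $h,h':M\to N$ be area decreasing minimal maps in the class, and consider
$$\{\mu\in(0,1]:\Psi(\mu,h)=\Psi(\mu,h')\}.$$
This set is closed by continuity, and open by the local uniqueness in Lemma \ref{attract}. It is not empty, because a fixed smooth homotopy from $h$ to $h'$ consists of area decreasing maps into $N_\mu$ when $\mu$ is small. So it contains $1$, and $h=\Psi(1,h)=\Psi(1,h')=h'$.

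Finally, every area decreasing map in the class flows with non-increasing volume to $f_\infty$ or to one of its translates from Step 3, which have the same volume. Hence $\Gamma(f_\infty)$ has least volume among the graphs of these maps. Theorem \ref{thmA} is proved.\qed

\end{document}
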